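\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{\mathbf{N}}
\newcommand{\plan}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tum}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dy}{\rho^{\mathrm{dy}}}
\newcommand{\spi}{\rho^{\mathrm{sp}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}

\title{The maximum number of long cycles in a planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What is the largest number of $k$-cycles in an $n$-vertex planar graph when $k$ is allowed to grow with $n$? We determine this number asymptotically whenever $k\to\infty$ and $k=o(\sqrt n)$, and we find the first two terms of its logarithm for $n^{1/3}\ll k\ll n$. We do the same on every fixed surface. The formulas known for fixed $k$ remain valid precisely when $k=o(n^{1/3})$. From this threshold on, the answer depends on the topology: a dyadic construction is optimal in the plane and the projective plane, and a spiral construction is optimal on every other surface. The main tool is a stability theorem for the weighted cycle problem of Cox and Martin whose constants do not depend on the length of the cycle.
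\end{abstract}

\section{Introduction}

Write $\N(G,H)$ for the number of subgraphs of $G$ isomorphic to $H$. Given a closed surface $\Sigma$, set
\[
\N_\Sigma(n,H)=\max\{\N(G,H): G\text{ has $n$ vertices and embeds in }\Sigma\},
\]
and write $\N_\plan(n,H)$ when $\Sigma$ is the sphere.

The problem of finding $\N_\plan(n,C_k)$ goes back to Hakimi and Schmeichel~\cite{HS}, who solved it for $k\in\{3,4\}$. The case $k=5$ is due to Gy\H{o}ri et al.~\cite{pent}, and Huynh, Joret and Wood~\cite{HJW} found the order of $\N_\Sigma(n,H)$ for every fixed $H$. For each fixed $j\ge3$ it is now known that
\begin{equation}\label{eq:fixed}
\N_\plan(n,C_{2j})\sim\Bigl(\frac nj\Bigr)^j
\qquad\text{and}\qquad
\N_\plan(n,C_{2j+1})\sim 2j\Bigl(\frac nj\Bigr)^j .
\end{equation}
Cox and Martin~\cite{CM} reduced the first formula to an inequality for edge probability measures, which Lv et al.~\cite{Lv} proved. Heath, Martin and Wells~\cite{HMW} found a reduction for the second formula and settled $j\in\{3,4\}$. Liu and Wu~\cite{LWcycles} recently proved the inequality needed for all $j$.

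All of these reductions discard a number of cycles that is negligible only because $k$ is fixed. At the other extreme, the work of Alt, Fuchs and Kriegel~\cite{AFK} and of Buchin et al.~\cite{Buchin} on the total number of cycles gives upper and lower bounds that are exponentially far apart. We know of no earlier asymptotic formula for $\N_\plan(n,C_k)$ with $k$ growing at a specified rate. Here we prove a single estimate that is uniform in $k$.

\medskip
We begin with the constructions. Take a path $v_0v_1\cdots v_h$ and add one of the following two sets of edges.
\begin{itemize}
\item \emph{Dyadic:} all $v_iv_{i+\ell}$ such that $\ell$ is a power of two, $2\le\ell\le h/3$, and $i\equiv0$ or $1\pmod\ell$.
\item \emph{Spiral:} all $v_iv_{i+2}$ and all $v_iv_{i+3}$.
\end{itemize}
Then, for each $i\in[h]$, add a path on $t$ new vertices and join all of them to $v_{i-1}$ and $v_i$. We call the result an \emph{open necklace}. Identifying $v_0$ with $v_h$ gives a \emph{necklace}.

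Both open necklaces are planar. In the dyadic case, draw the two residue classes on opposite sides of the path. In the spiral case, place $v_{i+3}$ in a face bounded by $v_iv_{i+1}v_{i+2}$. The dyadic drawing has $v_0$ and $v_h$ on a common face, so the dyadic necklace is planar. The spiral necklace can be closed along a handle or a twisted handle, so it embeds in every surface of Euler genus at least two.

\begin{defn}
A \emph{profile} is a sequence $\rho=(\rho_\ell)_{\ell\ge1}$ in $[0,1]$ with $\rho_1=1$ and $\sum_{\ell\ge2}\rho_\ell\le2$. For $\lambda>0$ and $k\in\mathbb Z$, define
\[
\psi_\rho(z)=2z+\sum_{\ell\ge1}\rho_\ell\,e^{-\ell}z^{1-2\ell},
\qquad
\Phi_k(\rho;\lambda)=\max_{r\equiv k\ (\mathrm{mod}\ 2)}\ [z^r]\exp\bigl(\lambda\psi_\rho(z)\bigr).
\]
The \emph{dyadic profile} has $\dy_1=1$ and $\dy_\ell=2/\ell$ for $\ell=2,4,8,\dots$. The \emph{spiral profile} has $\spi_1=\spi_2=\spi_3=1$. Their other entries are zero. Set $\rho^\Sigma=\dy$ if $\Sigma$ is the sphere or the projective plane, and $\rho^\Sigma=\spi$ otherwise.
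\end{defn}

Thus $\rho_\ell$ records the density of the edges $v_iv_{i+\ell}$. The integer $r$ will correspond to the choice $h=(k-r)/2$.

\begin{theorem}\label{main}
For every surface $\Sigma$ there is a $k_0$ such that, for all $k_0\le k\le n$,
\[
\N_\Sigma(n,C_k)=\Bigl(\frac{2n}{k}\Bigr)^{k/2}\,\Phi_k(\rho^\Sigma;\lambda)\,e^{O(\tau+\tau^2)},
\qquad\text{where}\quad
\lambda=\sqrt{\frac{ek^3}{8n}},\quad \tau=\frac{k}{\sqrt n}+k^{-1/3}.
\]
The implicit constant depends only on $\Sigma$.
\end{theorem}

The last factor is $1+o(1)$ whenever $k\to\infty$ and $k=o(\sqrt n)$, and in this range the maximum is attained asymptotically by a necklace. To make the formula more concrete, put
\[
\gamma_\rho=2+\sum_{\ell\ge1}\rho_\ell e^{-\ell},
\qquad
\sigma_\rho^2=2+\sum_{\ell\ge1}(2\ell-1)^2\rho_\ell e^{-\ell}.
\]
For the two profiles above, $\gamma_\rho$ equals
\[
\gamma_{\mathrm{dy}}=2+e^{-1}+\sum_{j\ge1}2^{1-j}e^{-2^j}=2.5124\ldots,
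\qquad
\gamma_{\mathrm{sp}}=2+e^{-1}+e^{-2}+e^{-3}=2.5530\ldots.
\]

\begin{cor}\label{regimes}
Fix $\Sigma$, write $\rho=\rho^\Sigma$, and suppose that $k\to\infty$ and $k=o(n)$.
\begin{enumerate}[label=(\roman*)]
\item $\N_\Sigma(n,C_k)$ is asymptotic to the corresponding expression in \eqref{eq:fixed} if and only if $k=o(n^{1/3})$.
\item If $k/n^{1/3}\to\infty$, then $\N_\Sigma(n,C_k)=(2n/k)^{k/2}e^{(\gamma_\rho+o(1))\lambda}$. If also $k=o(\sqrt n)$, then
\[
\N_\Sigma(n,C_k)\sim\Bigl(\frac{2n}{k}\Bigr)^{k/2}\frac{e^{\gamma_\rho\lambda}}{\sigma_\rho\sqrt{2\pi\lambda}}.
\]
\item If $\Sigma$ has Euler genus at least two, then $\N_\Sigma(n,C_k)\sim\N_\plan(n,C_k)$ if and only if $k=o(n^{1/3})$.
\end{enumerate}
\end{cor}

A path does not have to close up, so it can use the spiral even in the plane. The next result shows that long planar paths therefore outnumber long planar cycles by a factor exponential in $\lambda$, once $\lambda\gg\log n$ and $k=o(n)$. For paths of fixed length, see \cite{CAS,CM,LWpaths}.

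\begin{cor}\label{paths}
For all sufficiently large $k$ and all $n\ge k$,
\[
\N_\plan(n,P_k)=\Bigl(\frac{2n}{k}\Bigr)^{k/2}\exp\Bigl(\gamma_{\mathrm{sp}}\lambda+O\bigl(k^2/n+\log n\bigr)\Bigr).
\]
\end{cor}

\subsection{Reduction to two optimization problems}

As in \cite{CM,HMW}, we pass from a graph to a weighted clique on its vertices of large degree. When $k$ grows, cycles of many different lengths in this clique contribute at once. We also need to understand the weightings that are nearly optimal.

\begin{defn}
A \emph{weighting} is a nonnegative function $y$ on the edges of a finite clique. Its total is denoted by $Y$. Define
\[
Z(y)=\sum_{Q}\prod_{f\in E(Q)}e\,y(f),
\qquad
D(y)=\min_F\Bigl(\kappa(F)+\sum_{f\in F}(y(f)-1)^2+\sum_{f\notin F}y(f)\Bigr).
\]
Here $Q$ ranges over all cycles of the clique, $F$ ranges over the edge sets of linear forests, and $\kappa(F)$ is the number of paths forming $F$. We call $D(y)$ the \emph{defect} of $y$.
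\end{defn}

Taking $F=\varnothing$ shows that $D(y)\le Y$. The indicator function of a cycle has $Z(y)=e^Y$.

\begin{theorem}[Stability]\label{stability}
There are absolute constants $K\ge1$ and $0<c\le1$ such that every weighting satisfies
\[
Z(y)\le e^Y\min\bigl\{1+K(1+Y)^{-1/3},\ Ke^{-cD(y)}\bigr\}.
\]
\end{theorem}

The inequality of Lv et al.~\cite{Lv} bounds the contribution of any single length to $Z(y)$ by $e^Y$. Theorem~\ref{stability} shows that all lengths together contribute asymptotically no more, and that each unit of defect costs a constant factor.

The second problem is the choice of the profile. Call a nonnegative sequence $(c_\ell)_{\ell\ge2}$ \emph{halving} if $c_{\ell+1}\le c_\ell/2$ for all $\ell$. A profile $\rho^*$ \emph{dominates} a profile $\rho$ if
\begin{equation}\label{eq:dom}
\sum_{\ell\ge2}\rho_\ell c_\ell\le\sum_{\ell\ge2}\rho^*_\ell c_\ell\qquad\text{for every halving sequence.}
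\end{equation}
Note that $\spi$ dominates every profile.

\begin{theorem}\label{profile}
If $\rho^*$ dominates $\rho$, then $\Phi_k(\rho;\lambda)\le\Phi_k(\rho^*;\lambda)$ for all $k$ and all $\lambda>0$. This inequality is strict if \eqref{eq:dom} is strict for every positive halving sequence.
\end{theorem}

These two theorems lead to the upper bound.

\begin{lemma}[Reduction lemma for long cycles]\label{upper}
For every $\Sigma$ there is a $c_0>0$ with the following property. If $1/c_0\le k\le c_0n$ and $G$ is an $n$-vertex graph embedded in $\Sigma$, then
\[
\N(G,C_k)\le(2n/k)^{k/2}\,\Phi_k(\rho^\Sigma;\lambda)\,e^{O(\tau+\tau^2)}.
\]
\end{lemma}

Section~\ref{sec:upper} derives Lemma~\ref{upper} from Theorems~\ref{stability} and~\ref{profile}, which are proved in Sections~\ref{sec:stab} and~\ref{sec:prof}. Section~\ref{sec:lower} counts cycles in necklaces and completes the proofs of Theorem~\ref{main} and its corollaries.

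\subsection{Notation}

Graphs are simple, $P_k$ has $k$ vertices, and $e$ always denotes the base of the natural logarithm. The number of edges of a path or cycle $L$ is $|L|$. We fix a surface $\Sigma$ of Euler genus $g$. Implicit constants depend only on $\Sigma$ and on any parameter shown as a subscript; they never depend on $k$. Throughout,
\[
m=k/2,\qquad x=\sqrt{em/n},\qquad \beta=x+1/m .
\]
Here $m$ need not be an integer. We have
\[
\lambda=mx,\qquad nx^2=em,\qquad x^{-k}e^m=(2n/k)^{k/2},\qquad \beta\sqrt m=O(\tau).
\]
When $1/c_0\le k\le c_0n$, we can make $\beta$ as small as we like by the choice of $c_0$. The \emph{weight} of a path or cycle $L$ in the host graph is $x^{|L|}$.

\section{Preliminaries}

By Euler's formula, a graph on $v$ vertices in $\Sigma$ has at most $3v+3g$ edges, and at most $2v+2g$ if it is bipartite. Such graphs therefore have bounded degeneracy. Fix $d=d(\Sigma)$ such that each of them has an orientation with all out-degrees at most $d$. Orientations are also used to count paths in \cite{LWpaths}.

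\begin{prop}\label{walks}
Let $H$ embed in $\Sigma$ and have maximum degree at most $\Delta$, where $\Delta\ge1$. For $I\subseteq V(H)$, at most $|I|(2d)^i\Delta^{\lfloor i/2\rfloor}$ paths of length $i$ have both ends in $I$.
\end{prop}
\begin{proof}
In one of its two directions, such a path takes at most $\lfloor i/2\rfloor$ steps against the orientation. Choose the first vertex, the positions of these steps, and then the steps themselves.
\end{proof}

A family of sets is \emph{laminar} if any two members are nested or disjoint. The next fact is the source of the dyadic profile.

\begin{prop}\label{laminar}
Let $\mathcal A$ be a laminar family of subsets of an $h$-element set, each of size at least two. Then $|\mathcal A|\le h$, and every halving sequence satisfies
\[
\sum_{A\in\mathcal A}c_{|A|}\le h\sum_{i\ge1}2^{-i}c_{2^i}.
\]
\end{prop}
\begin{proof}
We may assume that $h\ge1$ and that $\mathcal A$ is maximal. Its members are then the $h-1$ internal nodes of a binary tree with $h$ leaves. Put $\alpha(h)=\sum_{i\ge1:\,2^i\le h}2^{-i}c_{2^i}$. We show by induction that the sum is at most $h\alpha(h)$. If the root splits the leaves as $h=a+b$ with $a\ge b\ge1$, it suffices to check that
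\[
c_h\le a\bigl(\alpha(h)-\alpha(a)\bigr)+b\bigl(\alpha(h)-\alpha(b)\bigr).
\]
Let $p$ be the power of two with $p\le h<2p$. If $a<p$, the right side is at least $hc_p/p\ge c_h$. Otherwise $b<p<h$, so $c_h\le c_p/2$. If $b\ge p/2$, the right side is at least $bc_p/p\ge c_p/2$. If $b<p/2$, then $p\ge4$ and the right side is at least $c_{p/2}/(p/2)\ge 2^{p/2}c_p/(p/2)\ge c_p$.
\end{proof}

The function $\Phi_k$ has a probabilistic meaning. Let $N_0,N_1,\dots$ be independent Poisson variables, where $N_0$ has mean $2\lambda$ and $N_\ell$ has mean $\lambda\rho_\ell e^{-\ell}$ for $\ell\ge1$. Then
\begin{equation}\label{eq:poisson}
[z^r]e^{\lambda\psi_\rho(z)}=e^{\gamma_\rho\lambda}\Pr(R=r),\qquad\text{where}\quad R=N_0+\sum_{\ell\ge1}(1-2\ell)N_\ell .
\end{equation}

\begin{prop}\label{size}
Let $\rho\in\{\dy,\spi\}$. For either parity of $k$, we have $\Phi_k(\rho;\lambda)\sim e^{\gamma_\rho\lambda}/(\sigma_\rho\sqrt{2\pi\lambda})$ as $\lambda\to\infty$. For all $\lambda>0$,
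\[
\Phi_0(\rho;\lambda)=\Theta\bigl(e^{\gamma_\rho\lambda}/\sqrt{1+\lambda}\bigr)
\qquad\text{and}\qquad
\Phi_1(\rho;\lambda)=\Theta\bigl(\min\{\lambda,1\}\,\Phi_0(\rho;\lambda)\bigr).
\]
\end{prop}
\begin{proof}
The compound Poisson variable $R$ has variance $\sigma_\rho^2\lambda$, and $|\E e^{i\theta R}|\le e^{-2\lambda(1-\cos\theta)}$. The local central limit theorem therefore applies and gives the first statement. For bounded $\lambda$, use $1\le\Phi_0\le e^{\gamma_\rho\lambda}$ and $2\lambda\le\Phi_1\le\sinh(\gamma_\rho\lambda)$.
\end{proof}

\section{Proof of Lemma~\ref{upper}: The reduction lemma for long cycles}\label{sec:upper}

We choose a small $\eps=\eps(\Sigma)>0$ with $8d\sqrt\eps\le1$, and then choose $c_0$ small in terms of $\eps$. Abbreviate $\Phi_j=\Phi_j(\rho^\Sigma;\lambda)$. By Proposition~\ref{size}, the cost of changing parity,
\[
\Lambda=\max\{\Phi_0/\Phi_1,\ \Phi_1/\Phi_0\},
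\]
is $O(1+1/\lambda)$. Hence $\Lambda x=O(\beta)$.

We will select a set $\B\subseteq V(G)$ of \emph{hubs}. Following \cite{HMW}, the \emph{tumor} $\tum_{uv}$ is the set of non-hubs whose neighbors in $\B$ are exactly the two hubs $u$ and $v$. Let $M$ be the embedded multigraph whose vertices are the vertices of $G$ outside the tumors and whose edges are the curves $usv$ with $s\in\tum_{uv}$. A \emph{digon} is a face of $M$ that is an open disc bounded by two edges. Two tumor vertices are \emph{twins} if their curves bound a digon. Twins lie in the same tumor, and each vertex has at most two twins.

\begin{defn}[Links]
A \emph{link} on the pair $uv\in\binom{\B}{2}$ is a $u$--$v$ path in $G$ with no hub in its interior. It is
\begin{itemize}[nosep]
\item a \emph{chord} if it is a single edge,
\item \emph{plain} if it is $usv$ with $s\in\tum_{uv}$,
\item a \emph{bend} if it is $uss'v$ with $s,s'\in\tum_{uv}$ twins, and
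\item \emph{wild} otherwise.
\end{itemize}
Let $\omega_0$ and $\omega_1$ be the sums of $(2x)^{|L|}$ over the wild links of even and of odd length, respectively.
\end{defn}

Define a weighting of the clique on $\B$ by $y(uv)=x^2|\tum_{uv}|/e$. The plain links on a pair $f$ have total weight $ey(f)$, and the bends on $f$ have total weight at most $2x\cdot ey(f)$. If $M$ has $\nu$ vertices, then
\[
Y=m-\xi,\qquad\text{where}\quad\xi=x^2\nu/e .
\]
The first lemma bounds the wild links in terms of the lost mass $\xi$.

\begin{lemma}\label{hubs}
The set $\B$ can be chosen so that $|\B|=O_\eps(m)$,
\[
\omega_0=O(\eps\xi)+O_\eps(mx^2),\qquad \omega_1=O(x\xi+mx^3),
\]
and the $k$-cycles with at most two hubs have total weight $O_\eps(\Phi_k)$.
\end{lemma}

Fix this $\B$ and put $D=D(y)$, so that $D\le m$. Take a linear forest attaining $D$ and delete its edges with $|y(f)-1|>0.1$. Each deletion costs at most $1+y(f)=O((y(f)-1)^2)$. The resulting forest $F$ therefore satisfies
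\begin{equation}\label{eq:F}
|y(f)-1|\le0.1\ \ (f\in F),\qquad \kappa(F)+\sum_{f\notin F}y(f)=O(D),\qquad \sum_{f\in F}|y(f)-1|=O(\sqrt{mD}),
\end{equation}
where the last bound uses Cauchy--Schwarz and $|F|\le m/0.9$. Choose $s_f\in\tum_f$ for each $f\in F$. These vertices give a subdivision $\widehat F\subseteq G$ of $F$.

Suppose that the ends of a chord $L$ lie on the same path of $F$. The set of edges of $F$ between them is the \emph{arc} $A(L)$, and $\ell(L)=|A(L)|$ is the \emph{span} of $L$. Such a chord is a \emph{shortcut} of a cycle $C$ if it is an edge of $C$ and the path of $\widehat F$ between its ends has no interior vertex on $C$.

\begin{defn}[Patterns]
A cycle $C$ with at least three hubs is a union of links, whose pairs form a cycle $Q$ in the clique on $\B$. Let $X$ consist of the chords and wild links used by $C$, together with its bends on pairs outside $F$. The \emph{pattern} of $C$ is $(Q,X)$. An edge of $Q$ is \emph{free} if it carries no link of $X$. Set
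\[
w(Q,X)=\prod_{L\in X}x^{|L|}\prod_{f\text{ free}}ey(f),\qquad \len(Q,X)=\sum_{L\in X}|L|+2\,\#\{\text{free edges}\}.
\]
Let $w^*(Q,X)$ be $w(Q,X)$ if $\len(Q,X)$ is even and $\Lambda w(Q,X)$ if it is odd. A pattern is \emph{reduced} if it is the pattern of a cycle, of any length, that has no shortcuts.
\end{defn}

Given a $k$-cycle with at least three hubs, replace shortcuts by the corresponding paths of $\widehat F$, one at a time in some fixed order, until none remain. The arcs of the replaced chords are disjoint. We say that the $k$-cycle \emph{reduces to} the pattern of the final cycle.

\begin{lemma}\label{restore}
The $k$-cycles that reduce to a given pattern $(Q,X)$ have total weight at most
\[
w^*(Q,X)\,\Phi_k\,e^{O(\tau\sqrt{D+1})}.
\]
\end{lemma}

\begin{lemma}\label{reduced}
Let $U=\min\{1,Ke^{-cD/2}\}$, with $K$ and $c$ as in Theorem~\ref{stability}. Then
\[
\sum_{(Q,X)\text{ reduced}}w^*(Q,X)\le e^m\,U\,e^{O(\tau\sqrt{D+1})+O_\eps(\tau^2)}.
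\]
\end{lemma}

Since $\eps$ depends only on $\Sigma$, the three lemmas give
\[
x^k\,\N(G,C_k)\le O(\Phi_k)+e^m\Phi_k\,U\,e^{O(\tau\sqrt{D+1}+\tau^2)}.
\]
If $D$ exceeds a suitable absolute constant, then $U\le e^{-c(D+1)/4}$ and so $Ue^{O(\tau\sqrt{D+1})}\le e^{O(\tau^2)}$. Otherwise this product is at most $e^{O(\tau)}$. As $e^{-m}=O(\tau)$, Lemma~\ref{upper} follows.

\subsection{Proof of Lemma~\ref{hubs}: Choosing the hubs}

Put $\Delta=\eps x^{-2}$, so that $1\le\Delta\le n$ and $n/\Delta=em/\eps$. Start with the set $\B_0$ of vertices of degree greater than $\Delta$, which has size $O_\eps(m)$. As long as some vertex outside the current set has at least four neighbors in it, add that vertex. After $s$ additions we have $4s\le3(|\B_0|+s)+3g$. The final set $\B$ therefore has size $O_\eps(m)$. Every non-hub has at most three neighbors in $\B$. By the bipartite edge bound, at most $2|\B|+2g$ non-hubs have exactly three.

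Call a tumor vertex \emph{regular} if there is a digon on both sides of its curve, and let $I$ be the set of all other non-hubs. We claim that $|I|=O(\nu+1)$. We may assume that $M$ has at least two edges. Euler's formula gives
\[
\sum_{\text{faces of }M}(\text{boundary length}-2\chi)=2\nu+2g-4,
\]
where the Euler characteristic $\chi$ of a face is $1$ for a disc and at most $0$ otherwise. Digons contribute zero, and every other face contributes at least a third of its length. So at most $6\nu+6g$ tumor vertices fail to be regular, which proves the claim.

No face of $M$ contains a vertex of $G$. Hence all neighbors of a regular vertex in $G-\B$ are its twins. It follows that at most $(2i+1)|I|$ vertices lie within distance $i$ of $I$ in $G-\B$. By Proposition~\ref{walks}, the number of paths of length $i$ in $G-\B$ that meet $I$ is at most
\[
(2i+1)\,|I|\,(2d)^i\Delta^{\lfloor i/2\rfloor}.
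\]
At most $n$ paths of length $i$ in $G-\B$ avoid $I$.

Each path in $G-\B$ is the interior of at most nine links. There are $O_\eps(m)$ wild links of length two, and the interior of a wild link of length three meets $I$. Summing over the length $i$ of the interior gives
\begin{align*}
\omega_0&\le O_\eps(mx^2)+O(nx^4)+O(x^2|I|)\sum_{i\ge2\text{ even}}i\,(4d\sqrt\eps)^{i},\\
\omega_1&\le O(nx^5)+O(x^3|I|)\sum_{i\ge1\text{ odd}}i\,(4d\sqrt\eps)^{i-1}.
\end{align*}
These are the stated bounds, since $x^2\nu=e\xi$ and $nx^2=em$.

Finally, consider a $k$-cycle with at most two hubs. Traverse it so that at most $\lfloor k/2\rfloor$ steps go against the orientation of $G$. If there is such a step, start so that the last step is one of them. The cycle is determined by its first $k-1$ steps. A step against the orientation can be made in at most $\Delta$ ways from a non-hub and at most $n$ ways from a hub. So there are at most
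\[
k^2(2d)^k\,n\,(n/\Delta)^2\Delta^{\lfloor k/2\rfloor-1}=O_\eps\bigl(k^5(2d)^k\Delta^{\lfloor k/2\rfloor}\bigr)
\]
such cycles. Their total weight is $O_\eps(1)$ for even $k$ and $O_\eps(x)$ for odd $k$. This suffices because $\Phi_0\ge1$ and $\Phi_1\ge2\lambda\ge x$.\qed

\subsection{Proof of Lemma~\ref{restore}: Restoring bends and shortcuts}

Put $h=|F|$. Let $\Gamma$ be the set of chords outside $X$ that have an arc consisting of free edges of $Q$. For $L\in\Gamma$ set
\[
b(L)=x\Big/\prod_{f\in A(L)}ey(f)\ \le\ x\,(0.9e)^{-\ell(L)}.
\]
For a $k$-cycle reducing to $(Q,X)$, let $\Gamma_0\subseteq\Gamma$ be the set of replaced chords and let $F_0\subseteq F$ be the set of pairs of $F$ on which the cycle has a bend. Then $F_0$ and the arcs of $\Gamma_0$ are disjoint sets of free edges. The cycle has a plain link on every other free edge, and
\[
k=\len(Q,X)+|F_0|+\sum_{L\in\Gamma_0}(1-2\ell(L)).
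\]
The cycles with given $\Gamma_0$ and $F_0$ have total weight at most $w(Q,X)(2x)^{|F_0|}\prod_{L\in\Gamma_0}b(L)$. The weight we must bound is therefore at most
\begin{equation}\label{eq:coef}
w(Q,X)\,[z^{k-\len(Q,X)}]\,e^{\Psi(z)},\qquad\text{where}\quad\Psi(z)=2xhz+\sum_{L\in\Gamma}b(L)z^{1-2\ell(L)}.
\end{equation}

\begin{claim}\label{topology}
After discarding chords of $\Gamma$ whose values $b(L)$ sum to $O(x(D+1))$, there is a profile $\rho$ dominated by $\rho^\Sigma$ such that at most $\rho_\ell h$ chords of span $\ell$ remain for each $\ell$.
\end{claim}
\begin{proof}
We may assume $h>0$. A chord is determined by its arc, so there are at most $h$ chords of each span. Set $\rho_1=1$, and for $\ell\ge2$ let $\rho_\ell h$ be the number of remaining chords of span $\ell$. Fix a cycle $C'$ of $G$ with pattern $(Q,X)$. Each chord in $\Gamma$ joins two vertices of $C'$ and is not an edge of $C'$.

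\smallskip\noindent\textbf{Case: $g=0$.}
Discard nothing. If two arcs share an edge and are not nested, then their ends alternate along $C'$, so the two chords lie on opposite sides of $C'$. Hence the arcs form two laminar families of subsets of $F$. By Proposition~\ref{laminar}, $\rho$ is a profile dominated by $\dy$.

\smallskip\noindent\textbf{Case: $g=1$.}
Each $L\in\Gamma$ forms a cycle with the part of $C'$ lying over $A(L)$. Discard $L$ if this cycle is noncontractible. Any two noncontractible cycles in the projective plane meet. So the discarded arcs are pairwise intersecting subpaths of a path, and they have a common vertex. At most $\ell+1$ of them have span $\ell$, so their values sum to $O(x)$.

Now lift the embedding to the sphere and take a cycle $\widetilde C$ lying over $C'$. For each maximal path of free edges in $F$, choose one lift to $\widetilde C$ of the corresponding part of $C'$. Every remaining chord lifts to an edge joining the two ends of its lifted subpath. The argument for $g=0$ now applies to $\widetilde C$.

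\smallskip\noindent\textbf{Case: $g\ge2$.}
The forest $F$ and the chords of span at least two form a simple graph on $h+\kappa(F)$ vertices that embeds in $\Sigma$. So there are at most $2h+3\kappa(F)+3g$ such chords. By \eqref{eq:F}, discarding $O(D+1)$ of them leaves at most $2h$. Then $\rho$ is a profile, and $\spi$ dominates it.
\end{proof}

Since $1-\prod_f y(f)\le\sum_f|y(f)-1|$ for any set of edges, a chord of span $\ell$ satisfies
\[
b(L)\le xe^{-\ell}+x\,(0.9e)^{-\ell}\sum_{f\in A(L)}|y(f)-1|.
\]
Each $f$ lies in at most $\ell$ arcs of span $\ell$. By \eqref{eq:F}, the second terms therefore sum to $O(x\sqrt{mD})$. Also $h\le m+O(\sqrt{mD})$. Hence $\Psi\le\lambda\psi_\rho+\eta$ coefficientwise, for a series $\eta$ with nonnegative coefficients and
\[
\eta(1)=O\bigl(x\sqrt{m(D+1)}\bigr).
\]
Let $j=k-\len(Q,X)$. By Theorem~\ref{profile}, the coefficient of $z^j$ in $e^{\lambda\psi_\rho}$ is at most $\Phi_j$, and every coefficient is at most $\Lambda\Phi_j$. Therefore
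\[
[z^j]e^{\Psi}\le\Phi_j\bigl(1+\Lambda(e^{\eta(1)}-1)\bigr)\le\Phi_je^{\Lambda\eta(1)}.
\]
Here $\Lambda\eta(1)=O(\beta\sqrt{m(D+1)})=O(\tau\sqrt{D+1})$. As $w(Q,X)\Phi_j\le w^*(Q,X)\Phi_k$, the lemma follows from \eqref{eq:coef}.\qed

\subsection{Proof of Lemma~\ref{reduced}: Summing over reduced patterns}

The chords can have total weight of order $mx=\lambda$, which is too large to ignore. We show that a chord which is not a shortcut is always tied to a second chord or to some other irregularity. This gains a factor of $x$ or allows a charge to the defect.

Take a reduced pattern $(Q,X)$ with $X\ne\varnothing$, and fix a cycle $C$ without shortcuts that has this pattern. Call a link of $C$ \emph{tame} if it is a plain link or a bend on a pair of $F$. Every other link of $C$ determines a \emph{piece}. A link $L\in X$ is itself a piece, of weight $x^{|L|}$. A plain link on $f\notin F$ determines the piece $f$, of weight $ey(f)$.

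\medskip\noindent\textbf{Parents and gaps.}
Let $L\in X$ be a chord, and let $v$ be its tail in the orientation of $G$. We define its \emph{parent} and its \emph{gap} $J(L)\subseteq F$. If the other link of $C$ at $v$ is not tame, then its piece is the parent and $J(L)=\varnothing$.

Otherwise that link lies on some $f\in F$. Walk along $\widehat F$ from $v$, away from $f$, until reaching a leaf of $F$ (possibly $v$ itself) or another vertex of $C$. Let $J(L)$ be the set of edges of $F$ that were traversed completely. The walk enters each edge of $F$ either from $v$ or from a hub outside $C$. So no edge that it enters carries a tame link. There are three ways for the walk to end.
\begin{itemize}
\item It ends at a leaf of $F$. This leaf is the parent.
\item It ends at another hub $v'$ of $C$. At most one link of $C$ at $v'$ is tame, and we take the piece of a non-tame link at $v'$ as the parent. This link is not $L$, because $L$ is not a shortcut.
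\item It ends at some $s_{f'}$. As $f'$ carries no tame link, the link of $C$ through $s_{f'}$ is wild. This link is the parent.
\end{itemize}
No gap contains a free edge. An edge of a gap, together with the direction of the walk, determines $v$ and hence $L$. So each edge of $F$ lies in at most two gaps.

No chord is its own parent. In each cycle of the parent map, choose one chord and erase its parent and its gap; this chord still has a child. We obtain a nonempty rooted forest $\mathcal T$ in which every non-root is a chord labeled by its gap. The nodes of $\mathcal T$ are the members of $X$ and the pairs and leaves that occur as parents. Each root is
\begin{itemize}[nosep]
\item a wild link, or a bend on a pair outside $F$; or
\item a chord, a pair outside $F$, or a leaf of $F$, in each case with at least one child.
\end{itemize}

\medskip\noindent\textbf{Patterns with a given forest.}
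The labeled forest $\mathcal T$ determines $X$. Let $J$ be the union of its gaps. Let $E^+$ be the set of pairs on which its pieces lie, and let $j=|E^+|$ be the number of its pieces. The edges of $Q$ outside $E^+$ are free and avoid $J$. So the sum of $w(Q,X)$ over the patterns producing $\mathcal T$ is at most the product of the weights of the pieces times $Z(y')$, where $y'=y\mathbf 1_{J^c}+\mathbf 1_{E^+}$.

The definition of the defect gives $D(y+\mathbf 1_{E^+})\ge D-j$. Theorem~\ref{stability} thus yields both
\[
Z(y')\le Ke^{Y+j-0.9|J|}\qquad\text{and}\qquad Z(y')\le Z(y+\mathbf 1_{E^+})\le Ke^{Y+2j-cD}.
\]
Take the geometric mean and use $|J|\ge\frac12\sum_L|J(L)|$. The patterns producing $\mathcal T$ then have total $w$-weight at most
\begin{equation}\label{eq:forest}
Ke^{Y-cD/2}\prod_{\text{pieces }P}\bigl(e^2\cdot\text{weight of }P\bigr)\prod_{\text{non-roots }L}e^{-|J(L)|/5}.
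\end{equation}

\noindent\textbf{Summing over forests.}
We use the standard tree estimate from cluster expansions. The \emph{value} of a set of nodes is its contribution to the two products in \eqref{eq:forest}. Set $|P|=1$ if the node $P$ is a pair or a leaf.

The gap of a child of $P$ ends at one of at most $2|P|$ hubs determined by $P$. These are the hubs of $P$ and, when $P$ is wild, the ends of the pairs $f$ with $s_f$ on $P$. Given this hub and the length of the gap, there are at most two choices for the tail and then at most $d$ for the chord. So the possible labeled children of $P$ have total value at most $K_1x|P|$, where $K_1=K_1(\Sigma)$.

We may assume that $e^{2K_1x}\le3/2$. By induction on the depth, the possible configurations of descendants of a chord, including the empty one, have total value at most $2$. The nonempty configurations of descendants of any node $P$ therefore have total value at most
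\[
e^{2K_1x|P|}-1=O(x2^{|P|}).
\]

The trees consisting of a single wild link of even length have total value $O(\omega_0)$. The other trees rooted at wild links have total value $O(\omega_1+x\omega_0)$. By \eqref{eq:F}, the trees rooted at bends, pairs and leaves have total value $O(xD)$. The trees rooted at chords have total value $O(|\B|x^2)$.

If $\len(Q,X)$ is odd, then some tree of $\mathcal T$ is not a single even wild link. We can thus pass from $w$ to $w^*$ by multiplying the values of all such trees by $\Lambda$. Since $\Lambda x=O(\beta)$, Lemma~\ref{hubs} shows that the total value of all trees is then
\begin{align*}
W&=O\bigl(\omega_0+\Lambda(\omega_1+x\omega_0+xD+|\B|x^2)\bigr)\\
&=O\bigl((\eps+\beta)\xi+\beta D\bigr)+O_\eps(m\beta^2)
=O\bigl((\eps+\beta)\xi+\tau\sqrt D\bigr)+O_\eps(\tau^2).
\end{align*}
A forest is a set of distinct trees. By \eqref{eq:forest}, the reduced patterns with $X\neq\varnothing$ have total $w^*$-weight at most
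\[
Ke^{Y-cD/2}(e^W-1)\le KUe^Y(e^W-1).
\]

The patterns with $X=\varnothing$ have even length, and they contribute at most $Z(y)\le Ue^Y(1+K(1+Y)^{-1/3})$. Considering whether or not $\xi\le m/2$ shows that $(1+Y)^{-1/3}\le2m^{-1/3}+2\xi/m$. Altogether,
\[
\sum w^*(Q,X)\le Ue^{m-\xi}\exp\Bigl(O\bigl((\eps+\beta)\xi+\tau\sqrt{D+1}\bigr)+O_\eps(\tau^2)\Bigr).
\]
The constant multiplying $(\eps+\beta)\xi$ depends only on $\Sigma$. For small $\eps$ and $c_0$, the factor $e^{-\xi}$ absorbs this term.\qed

\section{Proof of Theorem~\ref{stability}}\label{sec:stab}

We first treat paths with prescribed ends. For distinct vertices $a,b$, let $Z_{ab}(y)$ be the sum of $\prod_{f\in E(P)}ey(f)$ over all $a$--$b$ paths $P$. When a path is explored one vertex at a time, the sets of edges available at different steps are disjoint. This observation underlies the bounds in \cite{AT,CAS,Lv}. We turn it into an exact entropy identity and read the structure off the error terms. For a use of entropy to prove stability in another counting problem, see Kahn and Park~\cite{KP}. All constants in this section are absolute.

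\begin{lemma}\label{rooted}
There is a $c_1>0$ such that $Z_{ab}(y)\le e^Y\min\{1,e^{1-c_1D(y)}\}$ for all $y$, $a$ and $b$.
\end{lemma}
\begin{proof}
Assume that $Z_{ab}(y)>0$ and put $\delta=Y-\log Z_{ab}(y)$. We must show that $\delta\ge0$ and $D(y)=O(\delta+1)$. Choose a random $a$--$b$ path $P=v_0v_1\cdots$ with probability proportional to $\prod_{f\in E(P)}ey(f)$.

If $v_i\ne b$, we say that step $i$ \emph{offers} every edge $v_iu$ with $u\notin\{v_0,\dots,v_i\}$, and we set
\[
\pi(v_iu)=\Pr(v_{i+1}=u\mid v_0,\dots,v_i).
\]
Each edge is offered at most once. Put $\pi(f)=0$ if $f$ is never offered. Then $p(f):=\Pr(f\in P)$ equals $\E\pi(f)$. Writing the probability of $P$ in two ways gives
\[
\sum_{f\in P}\log\pi(f)=\sum_{f\in P}\bigl(1+\log y(f)\bigr)-\log Z_{ab}(y).
\]
Take expectations one step at a time. Since $s\log(s/t)\ge2s-2\sqrt{st}$, we obtain
\begin{equation}\label{eq:entropy}
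\delta=\sum_f\E\Bigl[\pi(f)\log\frac{\pi(f)}{y(f)}-\pi(f)+y(f)\Bigr]\ge\sum_f\E\Bigl(\sqrt{\pi(f)}-\sqrt{y(f)}\Bigr)^2 ,
\end{equation}
where the logarithmic term is zero if $\pi(f)=0$. In particular $\delta\ge0$.

Let $H_v=\sum_{f\ni v}(\sqrt{\pi(f)}-\sqrt{y(f)})^2$ and $\delta_v=\E H_v$, so that $\sum_v\delta_v\le2\delta$. For a set $A$ of edges at $v$, write $\pi(A)$ and $y(A)$ for the sums over $A$. The triangle inequality gives
\begin{equation}\label{eq:hell}
\bigl(\sqrt{\pi(A)}-\sqrt{y(A)}\bigr)^2\le H_v,\quad\text{so}\quad \pi(A)\le2y(A)+2H_v\quad\text{and}\quad y(A)\le2\pi(A)+2H_v .
\end{equation}
Put $\phi(t)=\min\{(t-1)^2,1\}$, and note that $\phi(t)\le9(\sqrt t-1)^2$.

\begin{claim}\label{entry}
For $v\notin\{a,b\}$, we have $\sum_{f\ni v}\Pr(P\text{ enters $v$ along }f)\,\phi(y(f))=O(\delta_v)$.
\end{claim}
\begin{proof}
Until $v$ is visited, each step $i$ makes the \emph{incoming offer} $v_iv$. Its \emph{residue} is the total $y$-weight of the edges at $v$ not offered in steps $0,\dots,i$. The offer is \emph{fair} if its residue lies in $[7/8,9/8]$, and \emph{unfair} otherwise. Whether an offer is fair, and whether it is the first fair offer, is determined by $v_0,\dots,v_i$.

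If $P$ enters $v$, then the edges counted by the residue are exactly those offered at the next step, and their $\pi$-values sum to $1$. By \eqref{eq:hell}, entering along an unfair offer forces $H_v\ge(\sqrt{9/8}-1)^2$. This event therefore has probability $O(\delta_v)$. If the total weight at $v$ is less than $7/8$, then every offer is unfair and we are done. So assume that it is at least $7/8$.

Let $A$ consist of the unfair incoming offers and the edges at $v$ that are never offered. Then $\E\pi(A)$ is the probability of entering along an unfair offer, so $\E y(A)=O(\delta_v)$ by \eqref{eq:hell}. If $v$ is never visited, then $A$ contains all edges counted by the last fair residue, or all edges at $v$ if no offer is fair. In either case $y(A)\ge7/8$. Hence $\Pr(v\notin P)=O(\delta_v)$.

Let $f^*$ be the first fair offer, if there is one, and let $q=1-\Pr(P\text{ enters $v$ along }f^*)$. Let $A'$ be the set of later fair offers. Then $y(A')\le1/4$, and $A'$ is empty if $P$ enters along $f^*$. By \eqref{eq:hell}, the probability of entering along $A'$ is $\E\pi(A')\le q/2+2\delta_v$. Thus $q\le q/2+O(\delta_v)$, and so $q=O(\delta_v)$.

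When $f^*$ exists, we have
\[
\phi(y(f^*))\le18H_v+18\bigl(1-\sqrt{\pi(f^*)}\bigr)^2\le18H_v+18\bigl(1-\pi(f^*)\bigr).
\]
The integral of the right side over this event is at most $18\delta_v+18q$. Entries along other edges contribute at most $q$ to the sum in the claim.
\end{proof}

Sum Claim~\ref{entry} over $v$, and allow $1$ for the edge entering $b$. Also apply Jensen's inequality to \eqref{eq:entropy}. This gives
\begin{equation}\label{eq:zeta}
\sum_f\zeta(f)=O(\delta+1),\qquad\text{where}\quad\zeta(f)=p(f)\phi(y(f))+\bigl(\sqrt{p(f)}-\sqrt{y(f)}\bigr)^2 .
\end{equation}
Let $F=\{f:p(f)>2/3,\ |y(f)-1|\le0.1\}$. Since $\sum_{f\ni v}p(f)\le2$, this graph has maximum degree at most two. For $f\in F$ we have $(y(f)-1)^2=O(\zeta(f))$.

For $f\notin F$ we have $p(f)+y(f)=O(\zeta(f))$. Indeed, if $|y(f)-1|>0.1$, then $p(f)\le100\zeta(f)$ and $y(f)\le2p(f)+2\zeta(f)$. Otherwise $p(f)\le2/3$ and $0.9\le y(f)\le1.1$, so $\zeta(f)$ is bounded below.

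Each component of $F$ not containing $a$ is met by $P$ with probability more than $2/3$, and it is first entered along an edge outside $F$. So $F$ has at most $1+\frac32\sum_{f\notin F}p(f)$ components. Delete one edge from each component that is a cycle. By \eqref{eq:zeta}, the resulting linear forest shows that $D(y)=O(\delta+1)$.
\end{proof}

We now prove the theorem. Write $D=D(y)$ and $w(Q)=\prod_{f\in E(Q)}ey(f)$. Let $y^{ab}$ be obtained from $y$ by giving $ab$ weight zero. Then
\[
\sum_Q|Q|\,w(Q)=\sum_{ab}ey(ab)\,Z_{ab}(y^{ab}).
\]
Let $F$ attain $D$. Applying Lemma~\ref{rooted} first to $y$ and then to $y^{ab}$ gives
\begin{align}
\sum_Q|Q|\,w(Q)&\le e^2Ye^{Y-c_1D},\label{eq:long1}\\
\sum_Q|Q|\,w(Q)&\le e^Y\sum_fy(f)e^{1-y(f)}\le e^Y(|F|+eD).\label{eq:long2}
\end{align}
For $0<\theta\le1$, applying \eqref{eq:long1} to the weighting $e^{-\theta}y$ bounds the short cycles:
\begin{equation}\label{eq:short}
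\sum_{|Q|\le(1-\theta)Y}w(Q)\le e^{\theta(1-\theta)Y}Z(e^{-\theta}y)\le e^2Ye^{(1-\theta^2/2)Y}.
\end{equation}
Take $\theta=1/2$ and use $D\le Y$. Then \eqref{eq:long1} and \eqref{eq:short} give $Z(y)=O(e^{Y-cD})$ with $c=\min\{c_1,1/10\}$.

This also gives the other bound of the theorem when $Y\le8$ or $D>Y^{1/3}$. In the remaining case, $|F|\le Y+\sqrt{|F|D}$ implies that $|F|+eD\le Y+O(Y^{2/3})$. Now \eqref{eq:long2} and \eqref{eq:short} with $\theta=Y^{-1/3}$ give $Z(y)\le e^Y(1+O(Y^{-1/3}))$.\qed

\section{Proof of Theorem~\ref{profile}}\label{sec:prof}

The main point is that the coefficients cannot grow quickly to the right of a maximal one.

\begin{lemma}\label{ratio}
Let $\rho$ be a profile, let $\lambda>0$, and put $a_s=[z^s]e^{\lambda\psi_\rho(z)}$. Suppose that $a_r$ is largest among the coefficients whose index has the parity of $r$. Then $0\le r\le2\lambda+2$, and $a_s\le1.165\,a_{s-1}$ for all $s\ge r+4$.
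\end{lemma}
\begin{proof}
All $a_s$ are positive; put $u_s=a_s/a_{s-1}$. Separating the factor $e^{2\lambda z}$ shows that, for $s\ge0$,
\[
\frac{s!\,a_s}{(2\lambda)^s}=\sum_{j\ge0}\frac{b_j}{(s+1)\cdots(s+j)}
\]
with $b_j\ge0$ independent of $s$. Each summand is nonincreasing and log-convex in $s$, and hence so is the sum. Therefore
\begin{equation}\label{eq:mono}
su_s\text{ is nondecreasing for $s\ge1$, and is at most }2\lambda .
\end{equation}
As $a_r\ge a_{r-2}$, this gives $r\le2\lambda+2$.

Set $w_\ell=(2\ell-1)e^{-\ell}$ and $q_\ell=\rho_\ell w_\ell$ for $\ell\ge1$, and $q_0=2-\sum_{\ell\ge1}q_\ell$. The numbers $w_\ell$ decrease for $\ell\ge2$, and to four decimal places
\[
(w_1,\dots,w_5)=(0.3679,\ 0.4060,\ 0.2489,\ 0.1282,\ 0.0606).
\]
Thus $q_1=w_1$ and $q_0\ge2-w_1-w_2-w_3>0.977$. Differentiating the generating function gives
\begin{equation}\label{eq:rec}
sa_s=\lambda\Bigl(2a_{s-1}-\sum_{\ell\ge1}q_\ell a_{s+2\ell-1}\Bigr).
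\end{equation}
Taking $s=r+1$ and using $a_{r+2\ell}\le a_r$, we find that $(r+1)u_{r+1}\ge\lambda q_0$. In particular $r\ge0$. Since $u_{r+1}u_{r+2}\le1$, \eqref{eq:mono} now gives $(\lambda q_0)^2\le(r+1)(r+2)$. Hence $\lambda q_0\le r+3/2$.

Suppose that $u_s>\theta:=1.165$ for some $s\ge r+4$. Then $\lambda q_0\le s-5/2$, and \eqref{eq:mono} gives $u_{s+i}\ge\theta s/(s+i)$ for all $i\ge0$. Dividing \eqref{eq:rec} by $\lambda a_{s-1}$ and using $\sum_{\ell\ge0}q_\ell=2$, we obtain
\begin{equation}\label{eq:contra}
q_0(t_0-1)+q_1(t_1-1)\le\sum_{\ell\ge2}\rho_\ell w_\ell(1-t_\ell),
\end{equation}
where
\[
t_0=\frac{\theta s}{s-5/2}\qquad\text{and}\qquad t_\ell=\theta^{2\ell}\prod_{i=1}^{2\ell-1}\frac{s}{s+i}\quad(\ell\ge1).
\]
Note that $t_0$ decreases with $s$, while the other $t_\ell$ increase.

\smallskip\noindent\textbf{Case: $4\le s\le10$.}
Here $t_0>1.55$, $t_1>1$ and $t_2>0.56$. The left side of \eqref{eq:contra} exceeds $0.53$. Each $w_\ell(1-t_\ell)$ with $\ell\ge2$ is below $0.25$, so the right side is at most $0.5$.

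\smallskip\noindent\textbf{Case: $s\ge11$.}
Here $t_0>1.165$, $t_1>1.24$, $t_2>1$ and $t_3>0.76$. The left side exceeds $0.24$. The quantity $w_\ell(1-t_\ell)$ is below $0.129$ for $\ell=4$ and below $0.061$ for every other $\ell\ge2$. So the right side is at most $0.19$.

\smallskip
Both cases contradict \eqref{eq:contra}.
\end{proof}

To prove the theorem, consider the profiles $\rho(t)=(1-t)\rho+t\rho^*$ for $t\in[0,1]$, with coefficients $a_s(t)$. We have
\[
a_r'(t)=\lambda\sum_{\ell\ge2}(\rho^*_\ell-\rho_\ell)c_\ell,\qquad\text{where}\quad c_\ell=e^{-\ell}a_{r+2\ell-1}(t).
\]
These derivatives are bounded uniformly in $r$ and $t$, so $t\mapsto\Phi_k(\rho(t);\lambda)$ is Lipschitz. Fix $t<1$ and let $r$ attain the maximum at $t$. Since $1.165^2<e/2$, Lemma~\ref{ratio} shows that $(c_\ell)_{\ell\ge2}$ is a positive halving sequence. Hence $a_r'(t)\ge0$.

The lower right derivative of $\Phi_k(\rho(t);\lambda)$ is thus nonnegative at every $t<1$, so this function is nondecreasing. Under the strictness assumption the lower right derivative is positive, so the function is not constant.\qed

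\section{Proof of Theorem~\ref{main}: Counting in a necklace}\label{sec:lower}

\begin{lemma}\label{lower}
Let $\rho\in\{\dy,\spi\}$, and let $1/c_0\le k\le c_0n$ with $c_0$ small enough. There is an open necklace of the corresponding kind, with at most $n+1$ vertices, in which the number of $v_0$--$v_h$ paths of length $k$ is at least $(2n/k)^{k/2}\,\Phi_k(\rho;\lambda)\,e^{-O(\tau^2)}$.
\end{lemma}
\begin{proof}
Let $r$ attain $\Phi_k(\rho;\lambda)$, and take $h=(k-r)/2$ and $t=\lfloor n/h\rfloor-1$. By Lemma~\ref{ratio}, $0\le m-h\le\lambda+1=m\beta$. Also $tx^2=e(m/h)(1+O(x^2))$. Hence
\begin{equation}\label{eq:base}
xh=\lambda e^{O(\beta)},\qquad tx^2=e^{1+O(\beta)},\qquad (tx^2)^h=e^{m+O(m\beta^2)} .
\end{equation}

A \emph{tile} of type $0$ is an interval $[i-1,i]$ with $i\in[h]$. A tile of type $\ell\ge1$ is an interval $[i,i+\ell]$ such that $v_iv_{i+\ell}$ is an edge. From a set of tiles with disjoint interiors we build $v_0$--$v_h$ paths as follows. Cross a tile of type $\ell\ge1$ along its edge. Cross a tile of type $0$ through two adjacent vertices of its $t$-vertex path, in one of $2(t-1)$ ways. Cross each remaining unit interval through a single such vertex, in one of $t$ ways.

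Suppose that there are $N_\ell$ tiles of type $\ell$. Define $R$ as in \eqref{eq:poisson}, and let $T=N_0+\sum_{\ell\ge1}\ell N_\ell$ be the total length of the tiles. The paths have length $2h+R$, which equals $k$ when $R=r$.

Assume that $T\le T_0:=8\lambda+2\log m$. Since $c_0$ is small, $T_0\le h/10$. Place the tiles in order of decreasing length. A tile of length $\ell$ has at least $\rho_\ell(h-\ell)$ positions, and an earlier tile of length $\ell'\ge\ell$ blocks at most $3\rho_\ell\ell'$ of them. So at least $\rho_\ell(h-3T)$ positions are available. By \eqref{eq:base}, the paths with these values of $N_0,N_1,\dots$ have total weight at least
\[
e^m\,\frac{(2\lambda)^{N_0}}{N_0!}\prod_{\ell\ge1}\frac{(\lambda\rho_\ell e^{-\ell})^{N_\ell}}{N_\ell!}\cdot\exp\bigl(-O(m\beta^2+\beta T_0+T_0^2/m)\bigr).
\]
The error in the exponent is $O(\tau^2)$. In terms of the Poisson variables of \eqref{eq:poisson}, the paths of length $k$ therefore have total weight at least
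\[
e^{m-O(\tau^2)}\,e^{\gamma_\rho\lambda}\Pr(R=r,\ T\le T_0).
\]

It remains to remove the restriction on $T$. We have $\E e^{T/2}\le e^{3\lambda}$, so Markov's inequality applied to $e^{T/2}-1$ gives
\[
\Pr(T>T_0)\le\frac{e^{3\lambda}-1}{me^{4\lambda}-1}=O\Bigl(\frac{\min\{\lambda,1\}e^{-\lambda}}{m}\Bigr).
\]
By Proposition~\ref{size}, this is $O(1/m)\Pr(R=r)$. Since $e^{\gamma_\rho\lambda}\Pr(R=r)=\Phi_k(\rho;\lambda)$, multiplying by $x^{-k}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $1/c_0\le k\le c_0n$. The upper bound is Lemma~\ref{upper}. For the lower bound, apply Lemma~\ref{lower} with $\rho=\rho^\Sigma$, identify $v_0$ with $v_h$, and add isolated vertices as needed. The graph embeds in $\Sigma$, and the counted paths become distinct $k$-cycles.

If $k>c_0n$, then $1\le\N_\Sigma(n,C_k)\le2^{dn}$ and the logarithm of the main term is $O(n)$ in absolute value. Since $\tau^2\ge c_0^2n$, the estimate holds here too.
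\end{proof}

\begin{proof}[Proof of Corollary~\ref{regimes}]
Passing to subsequences, we may assume that $\lambda$ tends to a limit in $[0,\infty]$. If $\lambda$ is bounded, then $\tau\to0$. If $\lambda\to\infty$, then $\tau+\tau^2=o(\lambda)$. Part (ii) now follows from Theorem~\ref{main} and Proposition~\ref{size}.

As $k\to\infty$, the expressions in \eqref{eq:fixed} are asymptotic to $(2n/k)^{k/2}$ for even $k$ and to $2\lambda(2n/k)^{k/2}$ for odd $k$. If $\lambda\to0$, then $\Phi_0\sim1$ and $\Phi_1\sim2\lambda$ for both profiles. This gives the ``if'' directions of (i) and (iii).

Suppose that $\lambda$ has a positive finite limit. The coefficients of $z^0$ and $z^1$ show that $\Phi_0\ge1+2\lambda^2/e$ and $\Phi_1\ge2\lambda(1+\lambda^2/e)$. Theorem~\ref{profile} shows that $\Phi_k(\dy;\lambda)<\Phi_k(\spi;\lambda)$, and both sides are continuous in $\lambda$. So both asymptotic equalities fail. If $\lambda\to\infty$, they fail by (ii).
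\end{proof}

\begin{proof}[Proof of Corollary~\ref{paths}]
A copy of $P_k$ with ends $a,b$ in a planar graph $G$ gives a $k$-cycle in $G+ab$, and $G+ab$ embeds in the torus. So $\N_\plan(n,P_k)\le n^2\,\N_{\mathrm{torus}}(n,C_k)$, and Theorem~\ref{main} gives the upper bound.

The lower bound is trivial for $k>c_0n$. Otherwise apply Lemma~\ref{lower} to $\spi$, with $n-1$ and $k-1$ in place of $n$ and $k$. By Proposition~\ref{size}, $\Phi_k(\spi;\lambda)=e^{\gamma_{\mathrm{sp}}\lambda+O(\log n)}$. The shift in $n$ and $k$ changes the estimate by a factor $n^{O(1)}$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} stops being an asymptotic formula when $k$ reaches order $\sqrt n$. At that point the terms of order $mx^2$ in Section~\ref{sec:upper} are no longer negligible. They come, for example, from pairs of chords and from non-hubs adjacent to three hubs. An asymptotic formula beyond $\sqrt n$ would require optimizing these configurations together with the profile.

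\paragraph{Cycles of linear length.}
For $k=\lfloor\alpha n\rfloor$ with $\alpha\in(0,1]$ fixed, Theorem~\ref{main} gives
\[
\frac1n\log\N_\plan(n,C_k)=\frac\alpha2\log\frac2\alpha+\gamma_{\mathrm{dy}}\sqrt{e/8}\;\alpha^{3/2}+O(\alpha^2)+o(1).
\]
The same holds on the torus with $\gamma_{\mathrm{sp}}$ in place of $\gamma_{\mathrm{dy}}$. So for every small enough $\alpha$, a single handle increases the maximum by a factor exponential in $n$. Our estimate gives no useful information when $\alpha$ is large. In particular, it does not determine the growth rate of the total number of cycles studied in \cite{AFK,Buchin}.

\end{document}
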